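\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\cut}{\backslash\!\backslash}
\newcommand{\shm}{\underline{\rm SHM}}
\newcommand{\shi}{\underline{\rm SHI}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Bounding the depth of sutured manifolds by monopole and instanton Floer homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that a taut balanced sutured manifold whose sutured monopole or instanton Floer homology has rank less than $2\cdot 3^k$ has depth at most $2k+2$. This improves a theorem of Ghosh and Li in two ways. First, the second homology is no longer required to vanish. Second, the bound in terms of the rank $r$ drops from $2\log_2 r$ to $2\log_3 r+3$. Along the way, we control the rank under decompositions along closed surfaces, and we bound the dimension of the Floer polytope from below when the second homology is non-trivial. Last, we construct examples which show that the logarithmic order of the bound is optimal.
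\end{abstract}

\section{Introduction}

Gabai \cite{Ga1} showed that a taut balanced sutured manifold $(M,\ga)$ can be cut into a product by finitely many sutured manifold decompositions. The least number of decompositions needed is the \emph{depth} $d(M,\ga)$. Building on the work of Ghiggini \cite{Ghi} and Ni \cite{Ni} on fibred knots, Juh\'asz \cite[Proposition 7.6]{Ju3} bounded the depth by the rank of sutured Heegaard Floer homology, provided that $H_2(M)=0$. Ghosh and Li obtained the same bound for the sutured monopole and instanton Floer homologies of Kronheimer and Mrowka \cite{KM}.

\begin{thm}[Ghosh and Li {\cite[Theorem 1.2]{GL}}]\label{thm: old}
Suppose $(M,\ga)$ is taut and balanced, with $H_2(M)=0$. If one of $\shm(M,\ga)$ and $\shi(M,\ga)$ has rank less than $2^{k+1}$, then $d(M,\ga)\leq 2k$.
\end{thm}

For instanton homology of rank one, Guo \cite{Guo} recently removed the homological hypothesis. Li \cite{Li} applied the methods of \cite{GL} to the depth of taut foliations, which is a different quantity. In this paper, we remove the homological hypothesis for all ranks and replace the base $2$ by $3$.

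\begin{thm}\label{thm: main}
Suppose $(M,\ga)$ is any taut balanced sutured manifold, $k\geq0$ is an integer, and
$${\rm rk}(\shm(M,\ga))<2\cdot 3^{k}\quad{\rm or}\quad{\rm rk}(\shi(M,\ga))<2\cdot 3^{k}.$$
Then,
$$d(M,\ga)\leq 2k+2.$$
Suppose further that $H_2(M)=0$ and that $M$ contains no incompressible torus. Then, $(M,\ga)$ has a hierarchy of length at most $2k+1$ in which all the manifolds are balanced.
\end{thm}

\begin{rem}
In terms of the rank $r$, Theorem \ref{thm: main} gives
$$d(M,\ga)<2\log_3 r+3\leq 1.27\log_2 r+3.$$
The bound $2k+2$ is at least as good as that of Theorem \ref{thm: old} when $r\geq 8$, and it is strictly better when $r\geq 64$. By the isomorphism in \cite{Lek,BS}, the theorem also holds for sutured Heegaard Floer homology with mod $2$ coefficients. Its second part applies to the complement of any minimal genus Seifert surface of a hyperbolic knot in $S^3$.
\end{rem}

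\begin{rem}
Decomposing surfaces are understood in Gabai's sense, as in \cite{Ju3}. They may be disconnected and may have closed components. Thus, in the first part of Theorem \ref{thm: main}, the intermediate manifolds of the hierarchy are taut but need not be balanced.
\end{rem}

No bound of smaller order is possible, even under the hypothesis of Theorem \ref{thm: old}.

\begin{thm}\label{thm: examples}
There is a constant $c>1$ so that, for every $n\geq1$, there is a taut balanced sutured manifold $(M,\ga)$ with $H_2(M)=0$ and $d(M,\ga)>n$, for which $\shm(M,\ga)$ and $\shi(M,\ga)$ both have rank at most $c^n$.
\end{thm}

Hence, the largest depth of a taut balanced sutured manifold of rank at most $r$ has order exactly $\log r$. We do not determine the optimal coefficient of $\log r$.

The proof of Theorem \ref{thm: main} keeps Juh\'asz's scheme: one alternately cuts along product annuli and passes to a vertex of the Floer polytope. There are three new steps.

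The first concerns closed components of decomposing surfaces, which appear when $H_2(M)\neq0$. The decomposition theorem of \cite{KM} excludes them, and instanton excision does not apply along them because the bundle is trivial there. We show that two decompositions remove all such surfaces of genus at least $2$ without increasing the rank (Proposition \ref{prop: lean}).

The second is a dimension formula for the pieces that then remain, which we call cores. The polytope of a core has dimension at least the genus of the boundary (Theorem \ref{thm: dimension}). The model is the formula for $H_2(M)=0$ in \cite[Theorem 6.1]{Ju3} and \cite[Section 5.2]{GL}. Related results on the Thurston norm are due to Agol \cite{Ag} and to Agol and Zhang \cite{AZ}. By this formula, the rank can be divided by $3$ unless the boundary of the core is a single torus.

The third step deals with these tori. They can all be cut in the very first decomposition, after which their insides and outsides are decomposed simultaneously. Cutting along closed surfaces first is also the idea behind Jaco's short hierarchies for Haken manifolds \cite[Chapter IV]{Ja}.

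\medskip
{\bf Organization.} Section \ref{sec: prelim} collects the known results that we use. Section \ref{sec: closed} treats closed surfaces, and Section \ref{sec: polytopes} proves the dimension formula. Theorem \ref{thm: main} is proved in Section \ref{sec: depth}, and Theorem \ref{thm: examples} in Section \ref{sec: examples}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Sutured manifolds and their decompositions}

Our sutured manifolds have no toral sutures. We usually write $M$ for $(M,\ga)$, write $A(M)$ for the annular neighborhood of $\ga$, and write $R(M)=R_+(M)\cup R_-(M)$ for the rest of $\partial M$. The manifold $M$ is \emph{taut} if it is irreducible and $R_\pm(M)$ are incompressible and norm-minimizing in $H_2(M,A(M))$. It is \emph{balanced} if $M$ and $R(M)$ have no closed components and $\chi(R_+(M))=\chi(R_-(M))$. For a taut manifold, the last condition follows from the others \cite[Section 3]{Ju3}.

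A \emph{decomposing surface} is a properly embedded oriented surface $S$, possibly empty, which meets $A(M)$ in essential arcs and in circles oriented like $\ga$. No component of $\partial S$ may bound a disk in $R(M)$, and no component of $S$ may be a disk with boundary in $R(M)$. We write $M\cut S$ for the result of the decomposition, and we call $S$ \emph{taut} if $M\cut S$ is taut. Product annuli are always assumed to be incompressible. We use the following facts.

\begin{itemize}
\item[(S1)] If $M\cut S$ is taut, then $M$ is taut \cite[Lemma 0.4]{Ga2} and $S$ is incompressible. Hence, any union of components of a taut surface is taut. Also, if $F$ is a closed taut surface in $M\cut S$, then $F$ is taut in $M$ and $S$ is taut in $M\cut F$, since the two decompositions commute.

\item[(S2)] Product disks and product annuli in a taut manifold are taut \cite[Lemma 3.12]{Ga1}, \cite[Lemma 4.2]{Sch}.

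\item[(S3)] If $M$ is taut, then every non-zero $\al\in H_2(M,\partial M)$ is represented by a taut \emph{groomed} surface $S$. In particular, $S$ meets each component of $R(M)$ either in arcs or in parallel, coherently oriented, non-separating circles. If $\ga=\emptyset$, we may instead require $\partial S$ to be any given collection of disjoint essential curves representing $\partial\al$. See \cite[Lemmas 0.6 and 0.7]{Ga2}.

\item[(S4)] If $\Sigma$ is a closed oriented surface without spheres in a closed irreducible manifold $Y$, then $Y\cut\Sigma$ is taut if and only if $\Sigma$ is incompressible and norm-minimizing \cite{Ga1,Sch}.

\item[(S5)] Consider a connected incompressible surface, other than a disk, in a product $V\times I$. If its boundary lies in $V\times\{1\}$, then it is parallel into $V\times\{1\}$. If its boundary lies in $\partial V\times I$, then it is isotopic to a horizontal surface or is an annulus parallel into $\partial V\times I$. Product annuli in $V\times I$ are isotopic to vertical ones. See \cite[Section 3]{Wal}.
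\end{itemize}

Suppose the groomed surface in (S3) has no closed components and meets every closed component of $R(M)$. Then, every component of $R(M\cut S)$ meets a suture, so $M\cut S$ is balanced.

We also use Haken finiteness \cite[Proposition V.1.6]{JS}. It bounds the number of disjoint, pairwise non-parallel, connected incompressible surfaces in a taut manifold $M$ which have their boundaries in $A(M)$ and are not parallel into $A(M)$.

If two oriented surfaces $S$ and $T$ meet in essential circles, then $S\oplus T$ denotes their oriented double curve sum. The complement of $S\oplus T$ contains one product annulus for each double curve. Decomposing along these annuli gives the same manifold as decomposing first along $T$ and then along $S$.

\begin{defn}
A sutured manifold is \emph{lean} if it is taut and balanced and contains no closed connected taut surface of genus at least $2$.
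\end{defn}

By (S1), a balanced manifold obtained from a lean one by a sequence of taut decompositions is lean. A taut balanced manifold with $H_2(M)=0$ is lean, because a norm-minimizing surface has no null-homologous component of genus at least $2$.

\subsection{Floer homologies of closed manifolds}

We treat the two theories together. Monopole homology is taken over the mod $2$ Novikov field, as in \cite{Siv,GL}, and instanton homology over $\mathbb C$.

Suppose $Y$ is a closed connected oriented $3$-manifold, $\eta$ is a $1$-cycle, and $\Sigma\subset Y$ is a closed oriented surface whose components $\Sigma_i$ have genus at least $2$. In the monopole setting, $HF(Y|\Sigma;\eta)$ is the Floer homology with the local system of $\eta$, summed over the spin$^c$ structures with $c_1(\mathfrak s)[\Sigma_i]=-\chi(\Sigma_i)$ for all $i$. In the instanton setting, $\eta$ specifies the bundle, and some $\eta\cdot\Sigma_i$ must be odd. Then, $HF(Y|\Sigma;\eta)$ is the simultaneous generalized eigenspace on which $\mu({\rm pt})=2$ and $\mu(\Sigma_i)=-\chi(\Sigma_i)$ for all $i$. In both settings, this space is a direct sum indexed by classes $e\in H^2(Y;\mathbb R)$, namely first Chern classes or eigenvalue functions. A class with a non-zero summand is called \emph{supporting}.

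\begin{itemize}
\item[(C1)] Every supporting class satisfies $|e[F]|\leq-\chi(F)$, for every closed oriented embedded surface $F$ without spheres \cite{KMbook}, \cite[Proposition 7.5]{KM}. Hence, if $[\Sigma']=[\Sigma]+\sum[F_i]$ and $\chi(\Sigma')=\chi(\Sigma)+\sum\chi(F_i)$ for such surfaces $F_i$, then
$$HF(Y|\Sigma';\eta)\subset HF(Y|\Sigma;\eta).$$
Equality holds if the $F_i$ are tori.

\item[(C2)] Suppose $Y$ is irreducible and $\Sigma$ is connected and norm-minimizing. Then, $HF(Y|\Sigma;\eta)\neq0$, where $\eta$ is empty in the monopole setting \cite[Section 41.4]{KMbook}, and $\eta\cdot\Sigma$ is odd in the instanton setting \cite[Theorem 7.21]{KM}.

\item[(C3)] Suppose $T_0$ and $T_1$ are disjoint, homologically independent tori, each meeting $\Sigma$ in one circle and $\eta$ in one point. Cut along them and reglue crosswise, matching the circles and the points compatibly with orientations. Then, the resulting triple has the same group $HF$ as $(Y,\Sigma,\eta)$ \cite[Theorem 3.2, Corollary 3.3 and Theorem 7.7]{KM}.
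\end{itemize}

\subsection{Floer homologies of balanced sutured manifolds}\label{subsec: sutured}

A \emph{closure} of a balanced manifold $M$ is a pair $(Y,R)$, with $R$ connected, so that $Y\cut R=M\cup(W\times I)$. Here, the \emph{auxiliary surface} $W$ is connected of genus at least $2$, and $\partial W\times I=A(M)$. One vertical arc of $W\times I$ closes up to a circle $\omega$. The sutured Floer homology of $M$ is $HF(Y|R;\eta)$, where $\eta$ is a non-separating curve on $R$ in the monopole setting, and $\eta=\omega$ in the instanton setting. We fix one of the theories and write $r(M)$ for the rank.

A closed curve in $R(M)$ is \emph{boundary-coherent} if it is non-zero in $H_1(R(M))$, or if it is the oriented boundary of a subsurface of $R(M)$. A decomposing surface is \emph{nice} if it has no closed components, and the closed curves in which it meets any one component of $R(M)$ are parallel, coherently oriented, and boundary-coherent.

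A surface $S$ is \emph{admissible} if every component of $\partial S$ meets $\ga$ and $\frac12|S\cap\ga|-\chi(S)$ is even. If $\partial S$ is as in the definition of a nice surface, then $S$ can be made admissible by positive stabilizations, which do not change the decomposition \cite[Lemma 4.5]{Ju2}, \cite[Section 2.3]{GL}. By \cite[Section 2.3]{GL}, an admissible surface extends to a closed surface $\bar S$ in a closure whose auxiliary surface has arbitrarily large genus. The surface $\bar S$ misses $\omega$ and meets $W\times I$ in vertical strips, over arcs that are linearly independent in $H_1(W,\partial W)$. Moreover, $R\backslash\bar S$ is connected. We say that such a closure is \emph{adapted} to $S$.

\begin{itemize}
\item[(F1)] The rank $r$ is positive on taut manifolds, is $1$ on products, is multiplicative under disjoint unions, and is unchanged by decomposing along product disks \cite{KM}.

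\item[(F2)] If $S$ is nice, then $r(M\cut S)\leq r(M)$ \cite[Propositions 6.9 and 7.11]{KM}.

\item[(F3)] The sutured Floer homology of $M$ is a direct sum indexed by rational points $\rho\in H^2(M,\partial M;\mathbb R)$, up to translation. The \emph{polytope} $P(M)$ is the convex hull of the points with non-zero summands. In a closure adapted to $S$, the grading by $\frac12e[\bar S]$ agrees with the grading by $\rho[S]$, up to a shift. If $S$ is nice and taut, then $r(M\cut S)$ is the total rank of the face of $P(M)$ on which $\rho[S]$ is maximal. See \cite[Sections 2.3 and 5.1]{GL}.
\end{itemize}

By (C1), the class of an embedded torus is constant on $P(M)$. The next lemma is proved in \cite[Section 5.2]{GL} when $H_2(M)=0$. Surfaces like the one in our proof appear in \cite{Ni,KM,Li}.

\begin{lem}\label{lem: annulus}
Suppose $M$ is taut and balanced, and $B$ is a product annulus. Then, $r(M\cut B)\leq r(M)$.
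\end{lem}

\begin{proof}
The manifold $M\cut B$ does not depend on the orientation of $B$. If a component of $\partial B$ is non-zero in $H_1(R(M))$, then some orientation of $B$ is nice, and (F2) applies. Otherwise, the components of $\partial B$ bound subsurfaces $V_\pm\subset R_\pm(M)$ of positive genus. If these lie on opposite sides of $B$, then again some orientation is nice.

Suppose they lie on the same side. Push the surface
$$(R_+(M)\backslash V_+)\cup B\cup V_-$$
into $M$. This gives a nice surface $H$ with $\partial H\subset A(M)$. The manifold $M\cut H$ is obtained from $M\cut B$ by attaching $(R_+(M)\backslash V_+)\times I$ to one of the two new sutures and $V_-\times I$ to the other. Decompose it along the vertical annulus over a non-separating curve of $V_-$, which is nice. Now both attached products have free vertical boundary, so they can be removed by decomposing along product disks and discarding product components. Hence, $r(M\cut B)\leq r(M\cut H)\leq r(M)$ by (F1) and (F2).
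\end{proof}

\section{Decomposing along closed surfaces}\label{sec: closed}

\subsection{Regluing}

In this section, $\Sigma\subset Y$ has components of genus at least $2$, and $\omega$ is a circle that meets $\Sigma$ transversely in exactly one point. Let $\eta'$ be a $1$-cycle on $\Sigma$. Put $\eta=\eta'$ in the monopole setting and $\eta=\omega+\eta'$ in the instanton setting, and define
$$h(Y,\Sigma)=\dim HF(Y|\Sigma;\eta).$$
The following is a standard use of the surgery triangle.

\begin{lem}\label{lem: reglue}
The number $h(Y,\Sigma)$ does not depend on $\eta'$. It is unchanged if we cut $Y$ along a component of $\Sigma$ and reglue by an orientation preserving diffeomorphism that fixes its intersection with $\omega$.
\end{lem}

\begin{proof}
Pick a non-separating curve $c\subset\Sigma\backslash\omega$ and push it off $\Sigma$. Let $Y_0$ and $Y_1$ be the $0$- and $1$-surgeries on $c$, with respect to the surface framing. The Floer homologies of $Y$, $Y_0$, and $Y_1$ fit into an exact triangle \cite{KMOS,Sca}. In the instanton setting, the core of the surgery is added to $\eta$ in $Y_0$. The triangle respects the gradings given by the components of $\Sigma$. In $Y_0$, one of these components compresses, so the corresponding group vanishes by (C1). Thus,
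$$HF(Y|\Sigma;\eta)\cong HF(Y_1|\Sigma;\eta).$$
The manifold $Y_1$ is obtained by regluing with a Dehn twist along $c$, and such twists generate the mapping class group. This proves the second statement.

Adding a meridian of $c$ to $\eta$ leaves its class in $Y$ unchanged, but changes its class in $Y_1$ by $\pm[c]$. So the dimension for $Y_1$ is unchanged when $c$ is added to $\eta$. Every $Y$ arises as such a $Y_1$, and the curves $c$ generate $H_1(\Sigma)$. This proves the first statement.
\end{proof}

\begin{lem}\label{lem: class}
Suppose $F\subset Y$ is a closed oriented surface whose components $F_i$ have positive genus. Then, there is a class in $H^1(Y\cut F;\mathbb Z)$ whose restrictions to the two copies of each $F_i$ are non-zero and have the same divisibility.
\end{lem}

\begin{proof}
It suffices to reglue $Y$ along $F$ so that all the maps $H^1(Y;\mathbb Q)\to H^1(F_i;\mathbb Q)$ become non-zero, since we can then take a generic integral class. Suppose the map is zero for some $i$. Then, the restriction to $Y\cut F_i$ of any class on $Y$ extends over every regluing along $F_i$. So such a regluing does not spoil the other components.

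Let $L\subset H^1(F_i;\mathbb Q)\oplus H^1(F_i;\mathbb Q)$ be the image of $H^1(Y\cut F_i;\mathbb Q)$. The mapping class group acts transitively on primitive integral classes. Hence, we only need an element $(u,v)\in L$ with $u$ and $v$ both primitive and integral.

The subspace $L$ is Lagrangian, so its intersections with the two summands have equal dimensions. If they are non-zero, we pick a primitive vector in each. Otherwise, $L$ is the graph of a rational symplectic map $\phi$. Choose integral bases with $\phi(u_l)=q_lv_l$ for $1\leq l\leq 2g$, where the $q_l$ are positive rationals and $q_{l+1}/q_l\in\mathbb Z$. The inverse of $\phi$ is its adjoint with respect to a unimodular form, so it has the same elementary divisors as $\phi$. Thus, $q_1=1/q$, where $q=q_{2g}$. Since $q^2=q_{2g}/q_1$ is an integer, so is $q$. We take $u=qu_1+u_{2g}$ and $v=\phi(u)=v_1+qv_{2g}$.
\end{proof}

\subsection{Joining components}

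Suppose $G$ is a non-empty taut balanced manifold without product components, and
\begin{equation}\label{eq: windows}
Y\cut\Sigma=G\cup(V\times I),\qquad \partial V\times I=A(G),
\end{equation}
where $V$ is a compact surface without disk components. We form a directed graph whose vertices are the components of $\Sigma$. Each component $V_j$ of $V$ of positive genus gives an edge, from the vertex containing $V_j\times\{0\}$ to the vertex containing $V_j\times\{1\}$.

\begin{lem}\label{lem: join}
Suppose every vertex of this graph lies on a directed cycle. Suppose further that there is a loop $V_0$ of genus at least $2$, and that $\omega$ comes from a vertical arc in $V_0\times I$. Then, $r(G)\leq h(Y,\Sigma)$.
\end{lem}

\begin{proof}
We induct on the number of components of $\Sigma$. Suppose $\Sigma$ is connected. Pick a subsurface $W\subset{\rm int}(V_0)$ of genus $2$ with connected boundary, so that $W\times I$ contains the arc of $\omega$. Then, $(Y,\Sigma)$ is a closure of the manifold $G^+$ obtained by removing $W\times I$ from $Y\cut\Sigma$. Decomposing $G^+$ along the product annuli $A(G)$ gives $G$ and a product. So $G^+$ is taut, and Lemma \ref{lem: annulus} gives $r(G)\leq r(G^+)=h(Y,\Sigma)$.

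Now suppose $\Sigma$ is disconnected. Let $\Sigma_0$ be the component meeting $\omega$. Pick another component $\Sigma_1$ and a simple directed cycle $V_1,\dots,V_n$ through it. Choose a non-separating curve $d_j\subset V_j$ for each $j$. After regluing as in Lemma \ref{lem: reglue}, the annuli $d_j\times I$ fit together into a torus $T_1$ disjoint from $\omega$.

{\bf Case 1}. We have $n\geq2$. Replace $\Sigma$ by $\Sigma\oplus T_1$. By (C1), this does not change $h$. The $n$ vertices of the cycle merge into one. The surfaces $V_j$ are cut along the $d_j$ and joined cyclically, which gives a loop of positive genus at the new vertex.

{\bf Case 2}. We have $n=1$. In the same way, a non-separating curve $d_0\subset V_0$ gives a torus $T_0$, disjoint from $\omega$, which meets $\Sigma$ in one circle on $\Sigma_0$. For $i=0,1$, choose a curve $c_i\subset\Sigma_i$ meeting $T_i$ once. These curves show that $T_0$ and $T_1$ are homologically independent. Take $\eta'=c_0+c_1$, suitably oriented, and apply (C3) with a gluing that preserves the $I$-fibers. The new $\eta'$ lies on the new surface, so $h$ is unchanged. The vertices $\Sigma_0$ and $\Sigma_1$ merge. The loops $V_0$ and $V_1$ are cut along $d_0$ and $d_1$ and joined crosswise, which gives a loop of genus $g(V_0)+g(V_1)-1\geq2$.

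In both cases, $G$ and the other components of $V$ are unchanged. So the hypotheses still hold, and $\Sigma$ has fewer components.
\end{proof}

\subsection{Removing closed surfaces}

\begin{prop}\label{prop: lean}
Suppose $M$ is connected, taut, and balanced. Then, there are taut decompositions
$$M\stackrel{F}{\leadsto}N\stackrel{S}{\leadsto}G$$
so that $F$ is closed, $G$ is lean, and $r(G)\leq r(M)$.
\end{prop}

\begin{proof}
If $M$ is lean, take both surfaces to be empty. Otherwise, let $F=\bigcup F_i$ be a maximal closed taut surface whose components are pairwise non-parallel and have genus at least $2$. It exists by Haken finiteness. Put $N=M\cut F$. By maximality and (S5), every closed connected taut surface of genus at least $2$ in $N$ is parallel to a copy of some $F_i$.

Apply Lemma \ref{lem: class} in a closure of $M$, and restrict the resulting class to $N$. Let $S$ be a taut groomed surface dual to it. The class vanishes on each component of $S$ but not on any $F_i$. So all closed components of $S$ are tori, and we discard them. The surface $S$ meets each of the two copies of $F_i$ in the same number $n_i\geq1$ of parallel, coherently oriented, non-separating curves. Hence, $G=N\cut S$ is balanced. It is lean by (S1), since a surface disjoint from $S$ cannot be parallel to any $F_i$.

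It remains to compare the ranks. Let $G_0$ be the union of the non-product components of $G$. We may assume that it is non-empty. Reglue $M$ along $F$ so that the boundary curves of $S$ on the two sides match. Then, $S$ closes up across $F$ to a surface in the reglued manifold $M^*$. Make this surface admissible by positive stabilizations near $\partial M^*$. Let $(Y^*,R)$ be an adapted closure with auxiliary surface $W$ of large genus, and let $\bar S\subset Y^*$ be the closed surface. The same auxiliary data give a closure $(Y,R)$ of $M$, which differs from $Y^*$ by a regluing along $F$.

The surface $\bar S$ has no spheres, since each of its components meets the incompressible surface $R\cup F$, and does so in essential curves. Fix $m>\max n_i$, and let $\Sigma$ be the double curve sum of $\bar S$ with $R$ and $m$ parallel copies of $F$. It meets $\omega$ once. The manifold $Y^*\cut\Sigma$ is obtained from $G$ by attaching products along vertical rectangles and incompressible annuli. So it has the form (\ref{eq: windows}), with $G_0$ in place of $G$. The surface $V$ has no disk components, since $G_0$ is $\pi_1$-injective.

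We check the hypotheses of Lemma \ref{lem: join}. Pick a once-punctured torus $Q\subset F_i\backslash\bar S$, and let $Q_1,\dots,Q_m\subset\Sigma$ be its parallel copies. Since $m>n_i$, every component of $\Sigma$ that enters the product neighborhood of $F_i$ contains some $Q_j$. The copies $Q_j$ and $Q_{j+n_i}$ lie in the same component. The region between $Q_j$ and $Q_{j+1}$ is part of $V\times I$, and it provides an edge. Hence, all these components lie on directed cycles. The only other possible component of $\Sigma$ is the one containing $R\backslash\bar S$. The complement of the strips of $\bar S$ in $W\times I$ provides a loop of large genus at that vertex, and it contains the arc of $\omega$. This description also shows that all components of $\Sigma$ have genus at least $2$.

By Lemma \ref{lem: join}, (C1), and Lemma \ref{lem: reglue}, we conclude that
$$r(G)=r(G_0)\leq h(Y^*,\Sigma)\leq h(Y^*,R\cup F)=h(Y,R\cup F)\leq h(Y,R)=r(M).$$
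\end{proof}

\section{Polytopes}\label{sec: polytopes}

\subsection{Cores}

When the second homology is non-trivial, we need more than horizontal primeness.

\begin{defn}
Suppose $G$ is taut and balanced. A \emph{level surface} is a taut surface without closed components whose boundary consists of $m$ parallel copies of the whole suture in $A(G)$, for some $m\geq1$. Its homology class is not prescribed. We call $G$ \emph{saturated} if every component of every level surface is parallel to a component of $R(G)$. As in \cite{Ju3}, we call $G$ \emph{reduced} if every product annulus is parallel to a component of $A(G)$. A \emph{core} is a connected, lean, reduced, and saturated manifold which is not a product.
\end{defn}

\begin{lem}\label{lem: cores}
Suppose $G$ is lean. Then, there are taut decompositions
$$G\stackrel{H}{\leadsto}G'\stackrel{E}{\leadsto}G''$$
so that the following is true.

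(1) The surface $H$ has no disk components, $\partial H\subset A(G)$, and $E$ is a union of product annuli.

(2) The manifold $G''$ is balanced, and $r(G'')\leq r(G)$.

(3) Every component of $G''$ is a product or a core.
\end{lem}

\begin{proof}
We may discard the product components of $G$. Consider all pairs $(H,E)$ that give taut decompositions satisfying (1) and (2). The empty pair is one of them. By Haken finiteness, there is such a pair which maximizes the number of parallelism classes of components of $H\cup R(G)$. By \cite[Proposition 2.16]{Ju3}, we can enlarge $E$ so that $G''$ is reduced. By Lemma \ref{lem: annulus}, condition (2) still holds. The manifold $G''$ is lean, so it remains to show that its components are saturated.

Suppose $K$ is a level surface in one component of $G''$, with $m$ copies of the suture as its boundary. Add to $K$ a family of $m$ parallel copies of $R_+$ in each of the other components. Then, the boundary curves of $K$ match across $E$, and $K$ glues up to a surface $\widehat K\subset G'$, possibly with closed components. It cuts $E$ into product annuli. Decomposing $G'\cut\widehat K$ along these annuli gives $G''\cut K$. This manifold is taut and balanced, and has rank at most $r(G'')$ by (F2). So $H\cup\widehat K$ and these annuli form one of our pairs.

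By maximality and (S5), each component $K_1$ of $\widehat K$ cobounds a product region in $G'$ with a component of $R(G')$. The surface $E$ meets this region in annuli. None of them has both ends on $K_1$, since $E$ crosses $K_1$ always in the same direction. None has both ends on $R(G')$, since $E$ consists of product annuli. So they are vertical by (S5). Cutting the region along them shows that the components of $K$ are parallel to components of $R(G'')$.
\end{proof}

\begin{lem}\label{lem: flat}
Suppose $C$ is a core, and $B\subset C$ is a product disk, or an incompressible annulus with $\partial B\subset R(C)$. Then, $[\partial B]=0$ in $H_1(\partial C)$.
\end{lem}

\begin{proof}
Since $C$ is reduced and is not a product, all product annuli and product disks are parallel into $A(C)$ \cite[Lemma 2.13]{Ju3}. By symmetry, we may therefore assume that $B$ is an annulus with $\partial B\subset R_+(C)$. Suppose $[\partial B]\neq0$. In particular, $B$ is non-separating.

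Let $H$ be the frontier of a regular neighborhood of $R_+(C)\cup B$. It is made of two copies of $B$ and the pieces of $R_+(C)\backslash\partial B$, none of which is a disk. Since $R_+(C)$ has no torus components, at most one of these pieces is an annulus disjoint from $A(C)$, and such a piece joins the two curves of $\partial B$. A torus component of $H$ would be the union of this piece and one copy of $B$, which would force $[\partial B]=0$. So $H$ has no sphere, disk, or torus components. It has the same class in $H_2(C,A(C))$ and the same Euler characteristic as $R_+(C)$. Hence, it is norm-minimizing and incompressible, and the manifolds on both sides of it are taut. Since $C$ is lean, $H$ is a level surface.

Each component of $H$ therefore cuts off a product from $C$. By (S5), none of these products contains the non-separating annulus $B$. So, up to collars, $C$ is the component of the regular neighborhood that contains $B$. This component is the union of a solid torus $B\times I$ and a product, glued along four product annuli. Each of them is parallel to a component of $A(C)$, and again the regions of parallelism cannot contain $B$. Hence, $C$ is $B\times I$ up to collars, and $B$ separates. This is a contradiction.
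\end{proof}

\subsection{Dimension formula}

We write $g(\partial C)$ for the sum of the genera of the components of $\partial C$.

\begin{thm}\label{thm: dimension}
Suppose $C$ is a core, and $\al\in H_2(C,\partial C)$ is constant on $P(C)$. Then, $\partial\al=0$ in $H_1(\partial C)$. Consequently,
$$\dim P(C)\geq g(\partial C).$$
\end{thm}

\begin{proof}
The image of $H_2(C,\partial C)$ in $H_1(\partial C)$ has rank $g(\partial C)$, so the second statement follows from the first. For the first, we follow the outline of \cite[Theorem 6.1]{Ju3}. We add taut surfaces in opposite classes and show that the sum is norm-minimizing. Saturation then forces $\al$ to be carried by annuli and tori, and Lemma \ref{lem: flat} applies.

Suppose $\partial\al\neq0$. Represent $\al$ by an admissible surface $S$, and let $(Y,R)$ be an adapted closure. The manifold $X=Y\cut R=C\cup(W\times I)$ is taut by (S1). Let $\widetilde S=\bar S\cap X$, and let $\xi\in H^1(X)$ be its dual class. Since $\partial S\neq\emptyset$, the description of adapted closures shows that $\xi$ is non-zero on $W$.

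{\bf Step 1}. Suppose $Z\subset X$ is a non-empty closed taut surface whose components have genus at least $2$. We claim that, after an isotopy, $Z\cap C$ is a level surface, $Z\cap(W\times I)$ is horizontal, and every component of $Z$ contains a copy of $W$.

Make $Z$ meet $A(C)$ minimally. By (S5), it meets $W\times I$ in horizontal copies of $W$. They are all oriented like $R$. Otherwise, some component of $(W\times I)\cut Z$ would have both horizontal faces in $R_+(X\cut Z)$, or both in $R_-(X\cut Z)$. Replacing these two faces by the vertical boundary of that component would lower the norm, contradicting tautness. So $Z$ cuts $A(C)$ into product annuli, and $Z\cap C$ is taut by (S2). It has no closed components, since $C$ is lean. This proves the claim.

{\bf Step 2}. By (S3), there are taut surfaces $T^\pm\subset X$ with
$$[T^\pm]=\pm[\widetilde S]\quad{\rm and}\quad\partial T^\pm=\pm\partial\widetilde S.$$
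The class $\xi$ vanishes on every component of $T^\pm$ but not on $W$. So, by Step 1, all closed components of $T^\pm$ are tori. The surfaces $T^\pm$ close up to surfaces $\bar T^\pm\subset Y$, with $[\bar T^\pm]=\pm[\bar S]+m_\pm[R]$ for some integers $m_\pm$. We claim that
\begin{equation}\label{eq: euler}
\chi(T^+)+\chi(T^-)=m\cdot\chi(R),\qquad{\rm where}~m=m_++m_-.
\end{equation}

Remove the closed components of $T^\pm$ from $\bar T^\pm$, and take the double curve sum with one or two copies of $R$. We choose the number of copies so that the result $\Sigma^\pm$ has odd intersection with $\omega$. The surface $\Sigma^\pm$ is connected, because $\bar S\cap R$ is non-empty and does not separate $R$. Its complement decomposes along product annuli into $X\cut T^\pm$ and a product. So $\Sigma^\pm$ is norm-minimizing by (S1) and (S4). By (C2), it has a supporting class $e^\pm$. By (C1), this class is supporting for $R$, and $e^\pm[\bar T^\pm]=-\chi(T^\pm)$. Since $\al$ is constant on $P(C)$, (F3) gives $e^+[\bar S]=e^-[\bar S]$. Hence,
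$$-\chi(T^+)-\chi(T^-)=e^+[\bar T^+]+e^-[\bar T^-]=-m\cdot\chi(R),$$
which is (\ref{eq: euler}). The surfaces $T^\pm$ have no disks or spheres, so $m\geq0$.

{\bf Step 3}. Isotope $T^+$ and $T^-$, relative to their common boundary, so that their interiors meet transversely in essential circles. Glue them along their boundary, resolve the double curves compatibly with orientations, and push the result into the interior of $X$. This gives a closed surface $Z'$ without spheres. It has class $m[R]$ in $H_2(Y)$, and $\chi(Z')=m\cdot\chi(R)$ by (\ref{eq: euler}).

Let $Z$ be the union of the components of $Z'$ that are not tori. Adding a torus does not change the Thurston norm of a class, so $Z\cup R$ is norm-minimizing. Its components have genus at least $2$, so it is also incompressible. Thus, $Z$ is taut in $X$ by (S4). By Step 1 and saturation, we may assume that $Z\cap C$ consists of parallel copies of components of $R(C)$, if it is non-empty. Hence, some component $X_0$ of $X\cut Z$ is the union of a manifold $C_0$ and a product, glued along $A(C_0)$, where $C_0$ is $C$ with collars removed.

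By the construction of $Z'$, we can position $T^+$ as a union of subsurfaces of $Z'$ and of connecting annuli whose interiors miss $Z'$. There is one such annulus for each double curve and one for each component of $\partial T^+$. Then, $T^+\cap X_0$ is made of connecting annuli and of subsurfaces of the torus components of $Z'$, glued along essential curves. So $\xi|_{X_0}$ is dual to a union of tori and properly embedded incompressible annuli.

Let $B$ be one of these. If $B$ is a compressible torus or a boundary-parallel annulus, then its class is zero. Otherwise, we can isotope $B$ so that it meets the essential annuli $A(C_0)$ in arcs or circles which are essential in both surfaces. Each component of $B\cap C_0$ is then a torus, a product disk, or an incompressible annulus whose boundary can be pushed into $R(C_0)$. By Lemma \ref{lem: flat}, the class dual to $B$ vanishes on $\partial C_0$. Therefore, $\xi$ vanishes on $\partial C_0$, and so on $\partial C$. This contradicts $\partial\al\neq0$.
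\end{proof}

\begin{cor}\label{cor: vertex}
Suppose $C$ is a core. Then, $r(C)\geq g(\partial C)+1\geq2$. Moreover, there is a taut surface $S$ without closed components so that $C\cut S$ is lean and
$$r(C\cut S)\leq\frac{r(C)}{g(\partial C)+1}.$$
\end{cor}

\begin{proof}
A taut balanced ball is a product, so $g(\partial C)\geq1$. By Theorem \ref{thm: dimension}, $P(C)$ has at least $g(\partial C)+1$ vertices. Pick a vertex whose summand has the least rank, and an integral class which is maximized only at that vertex. Represent the class by a taut groomed surface. Since $C$ is lean, the closed components are tori, and their classes are constant on $P(C)$. Discard them and apply (F3).
\end{proof}

When the boundary is a torus, we need a decomposition that ignores the sutures.

\begin{cor}\label{cor: torus}
Suppose $C$ is a core whose boundary is an incompressible torus. Let $C^\circ$ be the same $3$-manifold, with no sutures and with $R_+(C^\circ)=\partial C^\circ$. Then, there is a taut decomposition $C^\circ\leadsto G$ so that $G$ is lean and $r(G)\leq r(C)/2$.
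\end{cor}

\begin{proof}
Choose an incompressible norm-minimizing surface $S\subset C$, without closed components, whose boundary is a non-empty family of coherently oriented essential curves. Both $G_\pm=C^\circ\cut(\pm S)$ are taut and balanced, since $R_+$ and $R_-$ are copies of $S$.

If $\partial S$ is not parallel to the sutures of $C$, we make it meet them minimally. Then, $C\cut(\pm S)=G_\pm$. Otherwise, we place $\partial S$ in one component of $R(C)$. Then, $C\cut(\pm S)$ is $G_\pm$ with extra pairs of parallel sutures, and a product annulus splits it into $G_\pm$ and a solid torus with longitudinal sutures. In both cases, $\pm S$ are nice and taut in $C$, and $G_\pm$ are lean. By Lemma \ref{lem: annulus}, $r(G_\pm)\leq r(C\cut(\pm S))$. By Theorem \ref{thm: dimension}, the faces of $P(C)$ determined by $S$ and $-S$ are disjoint. Hence, $r(G_+)+r(G_-)\leq r(C)$ by (F3).
\end{proof}

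\section{Bounding the depth}\label{sec: depth}

First, we observe that the surface $H$ of Lemma \ref{lem: cores} does not cost a step.

\begin{lem}\label{lem: merge}
Suppose $N\stackrel{S}{\leadsto}G\stackrel{H}{\leadsto}G'$ are taut decompositions, $\partial H\subset A(G)$, and $H$ has no disk components. Then, $G'$ is obtained from $N$ by a single decomposition.
\end{lem}

\begin{proof}
The two copies of $S$ in $\partial G$ belong to $R_+(G)$ and $R_-(G)$, so we can take $A(G)$ to lie in $\partial N$. Then, $H$ is properly embedded in $N$ and is disjoint from $S$. Push any inessential arcs of $\partial H\cap A(N)$ out of $A(N)$, keeping $\partial H$ parallel to the suture of $G$. The curves of $\partial H$ are essential in $N$, because $S$ and $H$ are incompressible. So $S\cup H$ is a decomposing surface, and $N\cut(S\cup H)=G'$.
\end{proof}

Fix the integer $k$ of Theorem \ref{thm: main}.

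\begin{defn}
A taut manifold $N$ has \emph{outer depth at most $a$} if it contains a closed taut surface $F$, possibly empty, so that the following is true.

(1) Every component of $N\cut F$ that meets $\partial N$ has depth at most $a$.

(2) Every other component of $N\cut F$ has depth at most $2k+1$.
\end{defn}

\begin{lem}\label{lem: outer}
Suppose $S\subset N$ is taut, and $N\cut S$ has outer depth at most $a$, where $a\leq 2k$. Then, $N$ has outer depth at most $a+1$.
\end{lem}

\begin{proof}
Use the same surface $F$, which is taut in $N$ by (S1). A component of $N\cut F$ that meets $\partial N\cup S$ decomposes along $S$ into manifolds of depth at most $a$. So its depth is at most $a+1\leq 2k+1$. The remaining components are unchanged.
\end{proof}

\begin{prop}\label{prop: induction}
Suppose $N\leadsto G$ is a taut decomposition, $G$ is lean, and $r(G)<2\cdot3^j$, where $0\leq j\leq k$. Then, $N$ has outer depth at most $2j+1$.
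\end{prop}

\begin{proof}
We induct on $r(G)$. Let $G'$ and $G''$ be given by Lemma \ref{lem: cores}. If $G''$ is a product, then so is $G'$. The balanced manifold $G$ is then obtained by stacking products, so it is a product too, and $N$ has depth at most $1$.

Otherwise, $G''$ has a component that is a core. Each such component $C$ satisfies $2\leq r(C)\leq r(G)$, so $j\geq1$. We claim that $C$ has outer depth at most $2j-1$.

{\bf Case 1}. We have $g(\partial C)\geq2$. By Corollary \ref{cor: vertex}, $C$ decomposes into a lean manifold of rank at most $r(C)/3<2\cdot3^{j-1}$. The claim follows from the inductive hypothesis.

{\bf Case 2}. The manifold $C$ is a solid torus. Since $C$ is taut, its sutures are essential and are not meridians. Decomposing along a meridian disk that meets them minimally gives a ball with one suture. So $C$ has depth at most $1$.

{\bf Case 3}. The boundary of $C$ is an incompressible torus. Decompose $C$ along a boundary-parallel torus $\Theta$, oriented so that the result is $C^\circ$ together with a collar. The collar contains an annulus which joins its two boundary tori and meets each suture once. Decomposing along this annulus gives a solid torus with two longitudinal sutures, which is a product. So the collar is taut and has depth at most $1$.

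By Corollary \ref{cor: torus} and the inductive hypothesis, $C^\circ$ has outer depth at most $2j+1\leq 2k+1$. Thus, there is a closed taut surface $F\subset C^\circ$ so that all components of $C^\circ\cut F$ have depth at most $2k+1$. The surface $\Theta\cup F$ shows that $C$ has outer depth at most $1$.

Since $C$ is irreducible, there are no other cases. Hence, $G''$ has outer depth at most $2j-1$. By Lemma \ref{lem: merge}, it is obtained from $N$ by two decompositions. Applying Lemma \ref{lem: outer} twice completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The depth of a disjoint union is the largest depth of a component. So, by (F1), we may assume that $M$ is connected. Take $F$, $N$, and $G$ from Proposition \ref{prop: lean}. By Proposition \ref{prop: induction} with $j=k$, there is a closed taut surface $F'\subset N$ so that every component of $N\cut F'$ has depth at most $2k+1$. Since $N\cut F'=M\cut(F\cup F')$, we conclude that $d(M,\ga)\leq 2k+2$.

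Now suppose $H_2(M)=0$ and $M$ contains no incompressible torus. Then, $M$ is lean and contains no non-empty closed taut surface. By (S1), the same holds for closed taut surfaces in every manifold obtained from $M$ by taut decompositions. Apply Proposition \ref{prop: induction} to the decomposition of $M$ along the empty surface. Case 3 never occurs, and the surfaces $H$ have no closed components. So the proof gives a hierarchy of balanced manifolds of length at most $2k+1$.
\end{proof}

\section{Sutured manifolds of large depth}\label{sec: examples}

Our examples imitate the iterated doubles which Cantwell and Conlon \cite{CC} used to study the depth of foliations. Since a hierarchy may cut along tori, we use surfaces of genus $2$ instead.

Call a compact orientable $3$-manifold \emph{simple} if it is irreducible, its boundary is incompressible, and all its properly embedded incompressible annuli and tori are boundary-parallel. We use the following theorem of Myers \cite[Theorem 1.1]{My}. In a compact connected orientable $3$-manifold, a proper $1$-manifold which meets every boundary sphere at least twice is homotopic, relative to its endpoints, to one with simple exterior.

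Let $U$ be a handlebody of genus $2$. Remove a ball from its interior, and apply Myers' theorem to two trivial arcs with ends on the new boundary sphere. This gives a genus $2$ handlebody $U'\subset{\rm int}(U)$, with $H_1(U')\to H_1(U)$ zero, so that $Z=U\backslash{\rm int}(U')$ is simple. In the same way, we find a genus $2$ handlebody in $S^3$ whose exterior $M_0$ is simple. Identify $\partial M_0$ with $\partial U$ so that the maps from $H_1(\partial U)$ onto $H_1(M_0)$ and $H_1(U)$ have the same kernel. Fix an identification $U\cong U'$, and define
$$M_{j+1}=Z\cup M_j,$$
where $\partial M_j=\partial U$ is glued to $\partial U'$.

Each $M_j$ is simple and contains no incompressible torus, and the surfaces $\partial M_i$ with $i\leq j$ are incompressible in it. By the Mayer--Vietoris sequence, replacing $U'$ by $M_j$ does not change homology. Hence, $H_2(M_j)=0$, and $H_1(M_j)\to H_1(M_{j+1})$ is zero.

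\begin{lem}\label{lem: survive}
Suppose $j\geq1$, the interior of a sutured manifold $N$ contains a $\pi_1$-injective copy of $M_{j+1}$, and $S\subset N$ is taut. Then, the interior of $N\cut S$ contains a $\pi_1$-injective copy of $M_{j-1}$.
\end{lem}

\begin{proof}
Isotope $S$ to meet $\partial M_j\cup\partial M_{j-1}$ minimally. Then, all curves of intersection are essential. The class dual to $S$ vanishes on $M_j$. So there is a locally constant integer function on $M_j\backslash S$ which increases by $1$ across $S$. Let $D_i\subset N\cut S$ be the region where its value is $i$, and let $S_i$ be the part of $S\cap M_j$ between $D_{i-1}$ and $D_i$. Put
$$x_i=-\chi(S_i)\quad{\rm and}\quad u_i=-\chi(D_i\cap\partial M_j).$$
None of these surfaces has a disk or sphere component, and $\sum u_i=2$.

The boundary of $D_i$ consists of a copy of $S_i$ in $R_-(N\cut S)$, a copy of $S_{i+1}$ in $R_+(N\cut S)$, and $D_i\cap\partial M_j$. Replacing $S_i$ in $R_-(N\cut S)$ by the rest of $\partial D_i$ gives a homologous surface and creates no disks or spheres. So tautness gives $x_i\leq x_{i+1}+u_i$. Likewise, $x_{i+1}\leq x_i+u_i$. Since $x_i=0$ when $|i|$ is large, we get
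$$x_i\leq\sum_{l\geq i}u_l\quad{\rm and}\quad x_i\leq\sum_{l<i}u_l.$$
Hence, $x_i\leq1$, and every component $Q$ of $S\cap M_j$ has $\chi(Q)\geq-1$.

If $Q$ met $\partial M_{j-1}$, it would be cut into at least two pieces, one of which is an annulus. Since $Z$ and $M_{j-1}$ are simple, this annulus would be parallel into $\partial M_{j-1}$, contradicting minimality. If $Q$ lay inside $M_{j-1}$, it would be an incompressible torus, which is also impossible. So $S$ is disjoint from $M_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: examples}]
Fix an essential separating curve $\ga\subset\partial U$, and take $M=M_{2n}$. Then, $R_\pm(M)$ are incompressible once-punctured tori. They are norm-minimizing, since a surface of norm zero in their class would contain a disk bounded by $\ga$. So $(M,\ga)$ is taut and balanced. By Lemma \ref{lem: survive}, any manifold obtained from it by at most $n$ taut decompositions contains a $\pi_1$-injective copy of $M_0$. By (S5), such a manifold is not a product. Hence, $d(M,\ga)>n$.

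Since $M$ is built from $M_0$ and $2n$ copies of $Z$ by fixed gluings, it has a triangulation with $O(n)$ simplices in which $R_-(M)$ is a subcomplex. This gives a handle decomposition relative to $R_-(M)$ with $O(n)$ handles, in which each $2$-handle runs over the $1$-handles at most three times. Cancelling the $0$- and $3$-handles only deletes curves from the associated diagram. We obtain a sutured Heegaard diagram with $O(n)$ intersection points, and so with $2^{O(n)}$ generators. It is admissible because $H_2(M)=0$ \cite[Corollary 3.12]{Ju1}. The number of generators of an admissible diagram bounds the rank of $\shi(M,\ga)$, by Baldwin, Li, and Ye \cite{BLY}. It also bounds the mod $2$ rank of sutured Heegaard Floer homology, which equals the rank of $\shm(M,\ga)$ \cite{Lek,BS}.
\end{proof}

\end{document}
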